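\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ov}{\overline}
\newcommand{\raw}{\rightarrow}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\len}{<_{\mathrm{len}}}
\newcommand{\lx}{<_{\mathrm{lex}}}
\newcommand{\Ieq}{\I_{\mathrm{eq}}}
\newcommand{\Istr}{\I_{\mathrm{strtree}}}

\title{Ramsey Transfer by Counting Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scow proved that, among locally finite ordered structures, a semi-retraction of a structure with the Ramsey property has the Ramsey property. We prove this by counting. If $B$ contains $n$ copies of $A$, then the two maps of the semi-retraction produce a copy of $B$ containing $n$ copies of $A$ of one color, and there is no room for any others. The proof works directly with finite sets, and uses no indiscernibles, compactness, colorings of embeddings or categories. It also needs a weaker hypothesis: the maps need only respect the isomorphism types of unordered sets.
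\end{abstract}

\maketitle

\section{introduction}

A class of finite structures has the Ramsey property (RP) if, for any members $A$ and $B$ and any finite number of colors, there is a member in which every coloring of the copies of $A$ is constant inside some copy of $B$. This property is usually hard to establish from scratch, so it is useful to be able to move it from one class to another. Scow \cite[Corollary 3.7]{sc21} showed that it passes from a locally finite ordered structure $\B$ to another such structure $\A$ whenever $\A$ is a \emph{semi-retraction} of $\B$. This means that there are injections $g : \A \raw \B$ and $f : \B \raw \A$ that respect quantifier-free types and whose composite $f \circ g$ is an embedding. Examples may be found in \cite{sc21,basc24,prss25}.

Several proofs are known. The original one transfers the modeling property for generalized indiscernibles, and then applies both directions of the equivalence between that property and RP (\cite{sc15}, \cite[Theorem 2.10]{sc21}). Barto\v{s}ov\'a and Scow \cite[Section 5]{basc24} gave a short formula-free proof, which is the closest to ours. They transfer Ramsey degrees for embeddings, pass between an infinite structure and its age by compactness, and use rigidity to return from embeddings to copies. They also show that a semi-retraction induces a pre-adjunction, so that a theorem of Ma\v{s}ulovi\'c \cite[Theorem 3.2]{ma18} applies. Hadek \cite[Proposition 5.1]{ha25} derives a categorical transfer principle from a characterization of RP by a form of K\H{o}nig's lemma. His principle connects semi-retractions with pre-adjunctions and with the range-rigid functions of Mottet and Pinsker \cite[Lemma 10]{mopi21}.

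The natural plan, which we take from \cite{sc21,basc24}, is to pull a coloring back along $f$, find a homogeneous set in $\B$, and push that set forward to a copy $B'$ of $B$. The difficulty is that $f$ may merge types. Thus $B'$ might contain a copy of $A$ whose preimage has the wrong type, and whose color was never controlled. The earlier arguments exclude this by following individual tuples or embeddings through $g$ and $f$.

\begin{quest}\label{qu}
Is it necessary to know how $g$ and $f$ act on tuples or embeddings?
\end{quest}

It is not. The copies of $A$ in $B'$ whose color we do control are at least as numerous as the copies of $A$ in $B$, so they are all the copies in $B'$. This count is our contribution. It replaces the analysis of preimages, and it lets us work throughout with the objects that RP colors, so that no reformulation of RP is needed.

In Section 2 we fix definitions. In Section 3 we give the counting argument (Theorem \ref{main}), of which Scow's theorem is a special case (Corollary \ref{transfer}). In Section 4 we apply it to a pair of structures for which no semi-retraction exists, which shows that the information about tuples has really been dispensed with.

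\section{preliminaries}

Signatures are arbitrary, and may contain function symbols. We write $\gen{X}$ for the substructure generated by a set $X$, and $hX$ for the image of $X$ under a map $h$. A structure is \emph{locally finite} if $\gen{X}$ is finite whenever $X$ is, and \emph{ordered} if one of its basic relations is a linear order. Between two finite ordered structures there is at most one isomorphism.

\subsection{Ramsey notions}

A \emph{copy} of $A$ in $C$ is a substructure of $C$ isomorphic to $A$.

\begin{dfn}
We write $C \raw (B)^A_k$ if for every coloring of the copies of $A$ in $C$ with $k$ colors, some copy $B'$ of $B$ in $C$ is \emph{homogeneous}, meaning that all copies of $A$ in $B'$ have the same color. A locally finite structure \textbf{has RP} if for all finite substructures $A, B$ and all $k \geq 2$ it has a finite substructure $C$ with $C \raw (B)^A_k$.
\end{dfn}

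\subsection{Types and congruence}

For finite tuples from one structure, $\ov{a} \sim \ov{b}$ means that $\ov{a}$ and $\ov{b}$ have the same quantifier-free type. Equivalently, $a_i \mapsto b_i$ extends to an isomorphism $\gen{\ov{a}} \raw \gen{\ov{b}}$.

\begin{dfn}[{\cite[Definitions 3.2, 3.3]{sc21}}]
An injection $h$ between structures is \textbf{qftp-respecting} if $\ov{a} \sim \ov{b}$ implies $h(\ov{a}) \sim h(\ov{b})$. The structure $\A$ is a \textbf{semi-retraction} of $\B$ if there are qftp-respecting injections $g : \A \raw \B$ and $f : \B \raw \A$ with $fg(\ov{a}) \sim \ov{a}$ for every finite tuple $\ov{a}$ from $\A$.
\end{dfn}

We use only what is left of these notions when enumerations are forgotten.

\begin{dfn}
Finite subsets $X, X'$ of a structure are \textbf{congruent}, written $X \approx X'$, if some isomorphism $\gen{X} \raw \gen{X'}$ carries $X$ onto $X'$. Equivalently, they have enumerations with the same quantifier-free type. We call $\A$ a \textbf{setwise semi-retraction} of $\B$ if there are injections $g : \A \raw \B$ and $f : \B \raw \A$, each taking congruent sets to congruent sets, with $fgX \approx X$ for every finite subset $X$ of $\A$.
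\end{dfn}

\begin{obs}\label{copy}
The sets congruent to a finite substructure are exactly its copies. Hence, for $g$ and $f$ as above and a finite substructure $A \subseteq \A$, if $X \approx gA$ then $fX$ is a copy of $A$, because $fX \approx fgA \approx A$.
\end{obs}

\section{transfer by counting}

\begin{thm}\label{main}
Let $\A$ and $\B$ be locally finite structures, with $\B$ ordered, and let $g, f$ witness that $\A$ is a setwise semi-retraction of $\B$. For all finite substructures $A, B \subseteq \A$ and $C \subseteq \B$ and all $k \geq 2$,
$$C \raw (\gen{gB})^{\gen{gA}}_k \quad \Rightarrow \quad \gen{fC} \raw (B)^A_k .$$
In particular, since $\gen{gA}$, $\gen{gB}$ and $\gen{fC}$ are finite, if $\B$ has RP then so does $\A$.
\end{thm}

\begin{proof}
Let $c$ be a $k$-coloring of the copies of $A$ in $\gen{fC}$. Each copy of $\gen{gA}$ in $C$ is the image of $\gen{gA}$ under exactly one isomorphism, so it equals $\gen{X}$ for exactly one $X \approx gA$. Give it the color $c(fX)$, which is defined by Observation \ref{copy}. By hypothesis there is a homogeneous copy of $\gen{gB}$ in $C$. Let $\sigma$ be the isomorphism from $\gen{gB}$ onto this copy. Then $\sigma gB \approx gB$, so $B' = f\sigma gB$ is a copy of $B$ in $\gen{fC}$.

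Let $A_1, \ldots, A_n$ be the distinct copies of $A$ in $B$, and put $X_i = \sigma gA_i$. Then $X_i \approx gA_i \approx gA$, and every $\gen{X_i}$ lies in the homogeneous copy. So $fX_1, \ldots, fX_n$ are copies of $A$ in $B'$ with the same color under $c$. They are distinct, because $f\sigma g$ is injective. But $B' \cong B$ contains only $n$ copies of $A$. Thus $B'$ is homogeneous for $c$.
\end{proof}

\begin{cor}[{Scow \cite[Corollary 3.7]{sc21}}]\label{transfer}
If $\A$ and $\B$ are locally finite ordered structures, $\A$ is a semi-retraction of $\B$, and $\B$ has RP, then $\A$ has RP.
\end{cor}

\begin{proof}
By enumerating finite sets, we see that a semi-retraction is a setwise semi-retraction. Apply Theorem \ref{main}.
\end{proof}

\begin{rmk}
The order on $\B$ served only to ensure that a set $X \approx gA$ is determined by $\gen{X}$. This is also true if the finite substructures of $\B$ are rigid, and it is trivially true if $\B$ is relational. So the same proof covers both of these cases, which are separate results for semi-retractions in \cite[Section 5]{basc24}. (In the rigid case, \cite{basc24} also allows $\B$ not to be locally finite, which we do not pursue.) If ``homogeneous'' is read as ``using at most $d$ colors'', the proof shows that the Ramsey degree of $A$ is at most that of $\gen{gA}$.
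\end{rmk}

Scow deduced Corollary \ref{transfer} from a statement about indiscernibles that holds for arbitrary index structures. We have not used that statement, but we include it for completeness. The construction here is Scow's, and we only shorten the verification.

Let $(\ov{c}_i \mid i \in \I)$ and $(\ov{d}_i \mid i \in \I)$ be families of tuples of one finite length from a structure $\M$. For a tuple $\ov{s}$ of indices, let $\ov{c}_{\ov{s}}$ denote the corresponding concatenation. The family $(\ov{d}_i)$ is \emph{indiscernible} if $\ov{d}_{\ov{s}}$ and $\ov{d}_{\ov{t}}$ have the same type in $\M$ whenever $\ov{s} \sim \ov{t}$. It is \emph{locally based} on $(\ov{c}_i)$ if, for each $\ov{s}$, every formula true of $\ov{c}_{\ov{t}}$ for all $\ov{t} \sim \ov{s}$ is true of $\ov{d}_{\ov{s}}$. We say that $\I$ has the \emph{modeling property} if, in every $|\I|^+$-saturated $\M$, every $\I$-indexed family has an indiscernible family locally based on it.

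\begin{thm}[{Scow \cite[Theorem 3.5]{sc21}}]
For arbitrary structures $\A$ and $\B$, if $\A$ is a semi-retraction of $\B$ and $\B$ has the modeling property, then so does $\A$.
\end{thm}

\begin{proof}
Let $g, f$ be the witnesses, and let $(\ov{c}_i \mid i \in \A)$ be a family in an $|\A|^+$-saturated $\M$. Since $f$ is injective, $\M$ is $|\B|^+$-saturated. Take an indiscernible $(\ov{d}_j \mid j \in \B)$ locally based on $(\ov{c}_{f(j)} \mid j \in \B)$. Then $(\ov{d}_{g(i)} \mid i \in \A)$ is indiscernible, as $g$ is qftp-respecting. Suppose that $\varphi$ holds of $\ov{c}_{\ov{t}}$ for all $\ov{t} \sim \ov{s}$. For every $\ov{u} \sim g(\ov{s})$ we have $f(\ov{u}) \sim fg(\ov{s}) \sim \ov{s}$, so $\varphi$ holds of $\ov{c}_{f(\ov{u})}$. Hence $\varphi$ holds of $\ov{d}_{g(\ov{s})}$, as required.
\end{proof}

\section{an application}

We return to the example in \cite[Corollary 3.8]{sc21}. There, both structures are first replaced by versions over $\mathbb{Q}$, so that $f$ can preserve the order on each level of a tree. Theorem \ref{main} applies to the structures as they stand.

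\begin{dfn}
The \emph{convexly ordered equivalence relation} $\Ieq$ is $\omega \times \omega$ with the lexicographic order and the equivalence relation whose classes are the sets $\{i\} \times \omega$. The \emph{strong tree} $\Istr$ is the set of finite sequences from $\omega$ with the initial segment relation $\unlhd$, the meet function $\wedge$, the lexicographic order $\lx$, and the relation $\len$ of being shorter.
\end{dfn}

\begin{cor}\label{tree}
$\Ieq$ is a setwise semi-retraction of $\Istr$. Hence RP for $\Istr$ implies RP for $\Ieq$.
\end{cor}

\begin{proof}
Suppose that a nonempty finite subset $X$ of $\Ieq$ meets the classes $i_0 < \cdots < i_r$, in $m_0, \ldots, m_r$ points respectively. Call $(m_0, \ldots, m_r)$ its \emph{profile}. Two such sets are congruent exactly when they have the same profile.

Let $f$ be any injection that sends the sequences of length $i$ into $\{i\} \times \omega$, for each $i$. Isomorphisms preserve $\len$, so $f$ takes congruent sets to sets with the same profile. Following \cite{sc21} and \cite[Theorem 5.5]{kks14}, let $g(i,j)$ consist of $2i$ zeros followed by $j+1$. Then $fg$ injects class $i$ into class $2i+1$, and so preserves profiles.

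It remains to see that the profile of $X$ determines $gX$ up to congruence. For $s \leq r$, let $u_s$ be the sequence of $2i_s$ zeros, and let $v_{s,t}$, for $t < m_s$, list in increasing order the images under $g$ of the points of $X$ in class $i_s$. The meet of two distinct nodes with first indices $s$ and $s'$ is $u_{\min(s,s')}$. So these nodes form a substructure, on which the indices determine $\wedge$ and $\unlhd$. They determine $\len$, since $u_s \len v_{s,t} \len u_{s+1}$ and the length of $v_{s,t}$ does not depend on $t$. Finally, $\lx$ lists $u_0, \ldots, u_r$ and then the $v_{s,t}$, by decreasing $s$ and, for fixed $s$, by increasing $t$. Thus, if $X'$ has the same profile as $X$, matching indices gives an isomorphism of substructures that carries $gX$ onto $gX'$.
\end{proof}

\begin{rmk}
There is no qftp-respecting injection $\Istr \raw \Ieq$. Indeed, all $\lx$-increasing pairs of sequences of length $3$ have the same quantifier-free type, so such a map would be strictly monotone on these sequences. This is impossible, since they have order type $\omega^3$, while $\Ieq$ has order type $\omega^2$. So $\Ieq$ is not a semi-retraction of $\Istr$, and the hypothesis of Theorem \ref{main} is strictly weaker than that of Corollary \ref{transfer}, even for ordered structures.
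\end{rmk}

\end{document}
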